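\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}\newcommand{\K}{\mathcal K}
\newcommand{\Ph}{\mathcal P}\newcommand{\Hc}{\mathcal H}
\newcommand{\Jc}{\mathcal J}\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Invariant tori for commuting Hamiltonian PDEs:\\
optimal smoothing and persistence through resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

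\begin{document}
\maketitle

\begin{abstract}
We consider $r$ commuting Hamiltonians in infinite dimension, close to
a system with an $r$-parameter family of $r$-dimensional invariant
tori. Bambusi and Bardelle proved that a Cantor-like subfamily persists
if the nonlinearity gains $d$ derivatives and a Diophantine condition
of exponent at most $d$ holds. We replace that condition by a
qualitative one. If the twist has rank $\rho$ and $d>1/\rho$, the
persistent tori have asymptotically full measure. The threshold is
optimal for every $\rho$: at $d=1/\rho$ all tori can be destroyed. If
instead the system is analytic and the twist is nondegenerate on a
plane, no smoothing is needed and \emph{all} tori persist, filling an
analytic symplectic manifold. The proofs use the contraction principle
and Hartogs' extension argument. We give applications to coupled beams
and to a pair of Hamiltonians of Schr\"odinger type.
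\end{abstract}

\section{Introduction}

Nekhoroshev's theorem \cite{Nek94}, proved in full in \cite{BG02},
deals with $r$ commuting Hamiltonians that share an invariant torus of
dimension $r$. In finite dimension, under a condition on the Floquet
multipliers, the torus lies in a symplectic manifold of dimension $2r$
filled by invariant tori, and this manifold survives commuting
perturbations. An application to infinite lattices is in \cite{BV02}.

For PDEs one meets small divisors. Bambusi and Bardelle \cite{BB09}
obtained a Cantor-like family of tori for nonlinearities that gain $d$
derivatives. They assume a twist condition, and a Diophantine condition
of exponent $\tau\le d$ on one linear combination of the Hamiltonians.
We know of no later improvement of their theorem for commuting PDEs.

Here we determine how much smoothing is needed, and we find a situation
in which the Cantor structure disappears. We first prove a criterion
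(Theorem \ref{t.crit}) that uses all the Hamiltonians at once and
contains the theorem of \cite{BB09}. The remaining results involve no
Diophantine condition. They depend on the rank $\rho$ of the twist,
which is at least $1$ under the twist condition of \cite{BB09}.
\begin{itemize}
\item If $d>1/\rho$, a set of tori of asymptotically full measure
persists (Theorem \ref{t.meas}).
\item If the system is analytic and the twist is nondegenerate on a
plane, every torus persists (Theorem \ref{t.all}). Thus Nekhoroshev's
invariant manifold exists, although it may cross infinitely many
resonances. The nonlinearity may even lose derivatives.
\item For every $\rho$ there is a smooth system with $d=1/\rho$ that
has no bounded orbit. For $\rho=1$ there is an analytic one, with
positive frequencies (Theorem \ref{t.no}).
\end{itemize}
The reason for the second result is the following. A resonance with all
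the Hamiltonians at once is a vector equation, of codimension at least
two in the actions. For suitable non-real actions there are no small
divisors, and the tori constructed there extend to the real actions by
Hartogs' phenomenon.

Several ingredients come from earlier work. The use of smoothing to
obtain a contraction is taken from \cite{Bam00,BB09}. Simultaneous
Diophantine conditions for commuting systems go back to Moser
\cite{Mos90}. We solve part of an overdetermined system and recover the
rest from a compatibility identity, as in Kuranishi's method
\cite{Kur65}. Complex frequencies are a classical tool in small divisor
problems, see \cite{CMS14} and its references. That commuting integrals
can force convergence is known for normal forms \cite{Ito89,BS20}. Our
counterexamples are inspired by the Weyl--von Neumann theorem and its
version for commuting operators \cite{Voi79}. They use Berg's technique
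\cite{Ber75} and interpolating wavelets \cite{Don92}.

KAM and Nash--Moser theorems for a single Hamiltonian PDE
\cite{Kuk87,CW93,Bou98,CY00,BBP10} can work with less smoothing than
$d>1$. They use asymptotics or separation properties of the normal
frequencies, and they give Cantor families. Theorem \ref{t.no} shows
that some additional hypothesis of this kind is necessary.

Section \ref{s.stat} contains the statements, Section \ref{s.proof} the
proofs, and Section \ref{s.app} the applications.

\section{Statement of the main results}\label{s.stat}

Fix $r\ge1$ and $\sigma\ge0$. Let $\ell^2_s$ be the space of real
sequences $(p_j)_{j\ge1}$ with $\sum j^{2s}e^{2\sigma j}p_j^2<\infty$.
With $\U\subset\R^r$ open and $\T=\R/2\pi\Z$, set
\[
Z_s=\R^r\times\R^r\times\ell^2_s\times\ell^2_s,\qquad
\Ph_s=\U\times\T^r\times\ell^2_s\times\ell^2_s\ni(I,\phi,p,q).
\]
Gradients refer to the unweighted scalar product
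$\langle\cdot,\cdot\rangle$, and $X_H=\Jc\nabla H$ with
$\Jc(I,\phi,p,q)=(-\phi,I,-q,p)$. As in \cite{BB09}, we consider
\begin{equation}\label{e.H}
H^{(l)}_\mu=I_l+\sum_{j\ge1}\Omega^{(l)}_j\frac{p_j^2+q_j^2}{2}
+\mu F^{(l)}_\mu,\qquad l=1,\dots,r.
\end{equation}
Write $\Omega_j=(\Omega_j^{(1)},\dots,\Omega^{(r)}_j)$. For $\mu=0$ the
tori $U^0_a(\theta)=(a,\theta,0,0)$, $a\in\U$, are invariant; let $N$
be their union. The first two assumptions are those of \cite{BB09},
with the dependence on $\mu$ made explicit and $d<0$ allowed.

\medskip\noindent{\it (A.1) For small $\mu$,
$\{H_\mu^{(l)},H_\mu^{(l')}\}=0$ at the points near $N$ with finitely
many nonzero $p_j,q_j$.}

\medskip\noindent{\it (A.2) There are $d\in\R$ and $s_*$ such that, for
all $s>s_*$, the maps $(\mu,x)\mapsto\nabla F^{(l)}_\mu(x)\in Z_{s+d}$
are $C^\infty$ near $\{0\}\times N$ in $\R\times\Ph_s$.}

\medskip
We call the system \emph{analytic} if these maps extend smoothly to
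complex $x$ near $N$ and are holomorphic in $x$.

An \emph{invariant torus with frequency matrix} $\omega\in\R^{r\times
r}$ is a smooth embedding $U:\T^r\to\Ph_s$ such that
\begin{equation}\label{e.inv}
\sum_{l'}\omega_{ll'}\,\partial_{\theta_{l'}}U=X_{H^{(l)}_\mu}(U),
\qquad l=1,\dots,r.
\end{equation}
Each of the $r$ flows is then linear on the torus. Square brackets
denote averages over $\T^r$, and we define $c:\U\to\R^r$ by
\[
c_l(a)=\big[F^{(l)}_0(U^0_a)\big].
\]
By the proof of \cite[Lemma 2.1]{BB09}, the averaged nonlinearity
$\langle F_\bn\rangle$ used there is $\bn\cdot c$. Throughout, $s>s_*$
and a compact set $\K\subset\U$ are fixed.

\begin{theorem}\label{t.crit}
Assume (A.1) and (A.2) with $d\ge0$. There are $\varepsilon_*,C>0$ such
that, for $0<\gamma\le1/2$ and $|\mu|\le\varepsilon_*\gamma$, there
exist maps $a\mapsto U_a\in C^1(\T^r;\Ph_s)$ and $a\mapsto\omega(a)$ on
$\K$ with
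\begin{equation}\label{e.lip}
\|U_a-U^0_a\|_{\rm Lip}\le C|\mu|/\gamma,\qquad
\|\omega-1-\mu Dc\|_{\rm Lip}\le C\mu^2/\gamma,
\end{equation}
and $U_a$ is an invariant torus with frequency matrix $\omega(a)$
whenever
\begin{equation}\label{e.joint}
|\omega(a)k-\Omega_j|\ge\gamma j^{-d}\qquad\forall k\in\Z^r,\ j\ge1.
\end{equation}
Here $\|\cdot\|_{\rm Lip}$ is the supremum plus the Lipschitz constant
in $a$.
\end{theorem}

Condition \eqref{e.joint} asks only one component of the vector
$\omega k-\Omega_j$ to be large, and this component may depend on
$(k,j)$. Using a fixed combination of the components, one recovers
\cite[Theorem 2.1]{BB09}. We state its nonresonance condition in the
form used in its proof.

\begin{corollary}\label{c.BB}
Assume (A.1) and (A.2) with $d\ge0$. Let $\gamma_0>0$, $\tau\le d$, and
let $\bn\in\Z^r$ be such that $D^2(\bn\cdot c)$ is invertible on $\K$.
If $\mu$ is small, $a_*\in\K$, and
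$\epsilon=-\mu\nabla(\bn\cdot c)(a_*)$ satisfies
\begin{equation}\label{e.BB}
|k-(\bn+\epsilon)\cdot\Omega_j|\ge\gamma_0j^{-\tau}
\qquad\forall k\in\Z,\ j\ge1,
\end{equation}
then there is an invariant torus within $C|\mu|$ of $U^0_{a_*}$.
\end{corollary}

From now on we use only a qualitative nonresonance condition.

\medskip\noindent{\it (N) $\Omega_j\notin\Z^r$ for all $j$, and
$\inf_j|\Omega_j|>0$.}

\medskip
The first part follows from Nekhoroshev's condition, which asks for
$\bn\in\Z^r$ with $\bn\cdot\Omega_j\notin\Z$ for all $j$
\cite[Section 3]{BG02}.

Let $\Xi$ be the compact set of limit points of $\Omega_j/|\Omega_j|$
as $j\to\infty$. The \emph{twist} at $a$ is the family of linear maps
\[
\R^r\ni v\longmapsto D^2c(a)(\xi,v)\in\R^r,\qquad\xi\in\Xi.
\]
It \emph{has rank at least $\rho$} if each of these maps does. It is
\emph{nondegenerate on a plane} if all of them are injective on one
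two-dimensional subspace $\Sigma\subset\R^r$.

\begin{remark}\label{r.twist}
The twist condition (A.4) of \cite{BB09} requires $D^2(\bn\cdot c)$ to
be invertible, so it implies rank at least one. If $r=2$, or if $\Xi$
is finite, rank at least two is equivalent to nondegeneracy on a plane:
take a generic plane.
\end{remark}

\begin{theorem}\label{t.meas}
Assume (A.1), (A.2) and (N). Suppose that the twist has rank at least
$\rho\ge1$ on $\K$ and that $d>1/\rho$. Then for small $\mu$ there are
closed sets $\K_\mu\subset\K$ and invariant tori $U_a$, $a\in\K_\mu$,
such that
\[
\operatorname{meas}(\K\setminus\K_\mu)\to0,\qquad
\|U_a-U^0_a\|_{\rm Lip}\to0\qquad\text{as }\mu\to0.
\]
\end{theorem}

\begin{theorem}\label{t.all}
Assume (A.1), (N), and that the system is analytic and satisfies (A.2)
with some $d\le0$ such that $j^{d}|\Omega_j|\to\infty$. Suppose that at
each point of $\K$ the twist is nondegenerate on a plane. Then there
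are a neighborhood $\mathcal O$ of $\K$ and $\mu_*>0$ such that, for
$0<|\mu|<\mu_*$ and \emph{every} $a\in\mathcal O$, there is an invariant
torus $U_a$ with frequency matrix $1+\mu Dc(a)+o(\mu)$.

The map $(a,\theta)\mapsto U_a(\theta)$ is a real analytic embedding of
$\mathcal O\times\T^r$ in $\Ph_s$ with symplectic image. It converges
in $C^1$ to $U^0_a(\theta)$ as $\mu\to0$.
\end{theorem}

Any smoothing nonlinearity satisfies (A.2) with $d=0$, and then the
growth condition is just $|\Omega_j|\to\infty$.

\begin{theorem}\label{t.no}
Let $\sigma=0$ and $\U=(1,2)^r$. In each of the two cases below there
is a system satisfying (A.1), (A.2), (N) and $|\Omega_j|\to\infty$ with
the following property. For $0<|\mu|\le1/8$, no solution of the
equations of $H^{(1)}_\mu$ stays in a bounded subset of $\Ph_0$ for all
$t\ge0$. In particular there is no invariant torus.
\begin{itemize}
\item[(a)] $r\ge1$ is arbitrary, $d=1$, the system is analytic, and
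$\bn\cdot c=|a|^2/2$ for $\bn=(1,\dots,1)$. Moreover $\Omega^{(1)}_j>0$
and $\dist(\Omega_j^{(1)},\Z)\ge1/10$ for all $j$.
\item[(b)] $\rho\ge2$ is arbitrary, $r=\rho+1$, $d=1/\rho$, and the
twist has rank $\rho$ and is nondegenerate on a plane at every point.
\end{itemize}
\end{theorem}

So the inequality $d>1/\rho$ in Theorem \ref{t.meas} is optimal. In
Theorem \ref{t.all} the plane cannot be replaced by a line, and
analyticity cannot be replaced by smoothness.

\begin{remark}
Take $r=1$ in (a), $\tau>1$ and $\gamma_0\le1/20$. The set of
$\epsilon\in[-t,t]$ violating \eqref{e.BB} for a given $j$ is empty
unless $\Omega_j\ge1/(20t)$, and then it has measure at most
$Ctj^{-\tau}$. Hence \eqref{e.BB} holds on a set of density one at
$\epsilon=0$. The restriction $\tau\le d$ of \cite{BB09} therefore
cannot simply be dropped.
\end{remark}

\begin{remark}
Two questions are left open. We do not know whether rank two suffices
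in Theorem \ref{t.all} when no common plane exists. Also, example (b)
has frequencies of both signs, and we do not know whether a positivity
assumption would allow a $C^\infty$ version of Theorem \ref{t.all}.
\end{remark}

\section{Proofs}\label{s.proof}

A conclusion for one value of $s$ implies it for smaller values. We may
thus assume $s_*\ge|d|$ and $s>s_*+|d|$. Fix an integer $m>r/2+1$ and
let $\Hc^m_s=H^m(\T^r;Z_s)$, with norm $\|\cdot\|_{m,s}$. Write
\[
X_l:=X_{H^{(l)}_\mu}=(0,e_l,0,0)+\Lambda_l+\mu G_l,\qquad
G_l=\Jc\nabla F^{(l)}_\mu,
\]
where $\Lambda_l(I,\phi,p,q)=(0,0,-\Omega^{(l)}q,\Omega^{(l)}p)$. We
look for $U=U^0_a+u$ and $\omega=1+\mu w$.

We use the standard properties of composition in Sobolev algebras,
together with the compactness of $\K\times\T^r$. For each of the
finitely many pairs $m'\ge m$, $s'>s_*$ that occur below, the map
$(\mu,a,u)\mapsto G_l(U)\in\Hc^{m'}_{s'+d}$ is smooth. It is bounded,
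with its first two derivatives, when $|\mu|$, $\dist(a,\K)$ and
$\|u\|_{m',s'}$ are at most some $\delta>0$. In the analytic case we
allow complex $a,u,w$, and the map is holomorphic in $(a,u)$. The
variable $\theta$ stays real, and $\langle\cdot,\cdot\rangle$ is
extended bilinearly.

\subsection{Reduction to a fixed point problem}

Let $\partial_l=\sum_{l'}\omega_{ll'}\partial_{\theta_{l'}}$ and
$L_l=\partial_l-\Lambda_l$, and let $w_l$ be the $l$-th row of $w$.
Equation \eqref{e.inv} says that the errors
\[
E_l:=\partial_lU-X_l(U)=(0,\mu w_l,0,0)+L_lu-\mu G_l(U)
\]
vanish. Expand in Fourier series in $\theta$ and use the coordinates
$p_j\pm\ii q_j$. This gives an orthogonal basis of \emph{modes}, on
which $L_l$ is multiplication by $\ii\lambda_l$. The vector $\lambda$
is $\omega k\mp\Omega_j$ on the normal modes. It is $\omega k$ on the
$(I,\phi)$ modes, to which we assign the index $j=1$.

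Let $Q$ be the projection on the constant $(I,\phi)$ modes and $P=1-Q$.
Suppose that $\lambda\ne0$ on the modes of $P$. Let $R_l=R_l(w)$ be
multiplication by $-\ii\bar\lambda_l/|\lambda|^2$ on these modes, and
zero on the range of $Q$. Then $\sum_lR_lL_l=P$ and
\begin{equation}\label{e.kappa}
\|\mu R_lf\|_{m',s'}\le\kappa\|f\|_{m',s'+d},\qquad
\kappa:=\sup\frac{|\mu|\,j^{-d}}{|\lambda|},
\end{equation}
the supremum being over the modes of $P$. Finally set
$W(a,u)_{ll'}=[\partial_{I_{l'}}F^{(l)}_\mu(U)]$, so that
$W(a,0)=Dc(a)$ when $\mu=0$.

If $\mu\neq0$, $Qu=0$ and all $E_l$ vanish, then
\begin{equation}\label{e.red}
u=\mu\sum_lR_l(w)G_l(U),\qquad w=W(a,u).
\end{equation}
Commutation gives the converse.

\begin{lemma}\label{l.key}
There is $\delta_1\in(0,\delta)$ such that, if \eqref{e.red} holds with
$\kappa\le\delta_1$ and $\|u\|_{m,s}\le\delta_1$, then $E_l=0$ for all
$l$ and $u$ is $C^\infty$. In the analytic case the Fourier
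coefficients of $u$ satisfy $\|\hat u(k)\|_{Z_s}\le C\kappa
e^{-\delta_1|k|}$.
\end{lemma}

\begin{proof}
Let $s_1=s+\min(d,0)$. The multipliers $L_lR_{l'}$ are bounded by $1$,
so $L_lu$ and $E_l$ belong to $\Hc^m_{s_1}$. Hence
$\Lambda_lu=\partial_lu-L_lu$ belongs to
$\Hc^{m-1}_{s_1}\subset C^0(\T^r;Z_{s_1})$. Moreover \eqref{e.red}
gives
\begin{equation}\label{e.gauge}
\sum_lR_lE_l=0.
\end{equation}

\emph{Estimate of $PE$.} Differentiate (A.1) along a coordinate and use
the symmetry of the Hessians. This gives
\begin{equation}\label{e.comm}
DX_l(x)X_{l'}(x)=DX_{l'}(x)X_l(x)
\end{equation}
at points with finitely many nonzero $p_j,q_j$. In the analytic case it
extends to complex such points. Now truncate $x=U(\theta)$. The
truncations converge in $\Ph_s$, and their images under $\Lambda_l$
converge in $Z_{s_1}$. So each coordinate of \eqref{e.comm} holds at
$U(\theta)$. Therefore, coordinatewise and in the sense of
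distributions,
\[
(\partial_l-DX_l(U))E_{l'}=\partial_l\partial_{l'}U
-DX_{l'}\partial_lU-DX_l\partial_{l'}U+DX_lX_{l'}
\]
is symmetric in $l,l'$. This means that
\[
L_lE_{l'}-L_{l'}E_l=\mu\big(DG_l(U)E_{l'}-DG_{l'}(U)E_l\big).
\]
Apply $R_l$ and sum over $l$. By \eqref{e.gauge} the left side becomes
$PE_{l'}$. By \eqref{e.kappa},
\begin{equation}\label{e.PE}
\|PE\|_{m,s_1}\le C\kappa\|E\|_{m,s_1}.
\end{equation}

\emph{Estimate of $QE$.} The $\phi$ component of $QE_l$ vanishes because
$w=W(a,u)$. For the $I$ component we use the identity
\[
\big[\langle E_l,\Jc\partial_{\theta_{l'}}U\rangle\big]=
\big[\langle\partial_lU,\Jc\partial_{\theta_{l'}}U\rangle\big]
-\big[\langle\nabla H^{(l)}_\mu(U),\partial_{\theta_{l'}}U\rangle\big]=0.
\]
The first average vanishes by integration by parts and the antisymmetry
of $\Jc$. The second vanishes because each term of \eqref{e.H}
contributes the derivative of a periodic function. Since
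$\Jc\partial_{\theta_{l'}}U=(-e_{l'},0,0,0)+\Jc\partial_{\theta_{l'}}u$,
the $I_{l'}$ component of $QE_l$ equals
$[\langle E_l,\Jc\partial_{\theta_{l'}}u\rangle]$. Thus
$\|QE\|\le C\|u\|_{m,s}\|E\|_{m,s_1}$. Together with \eqref{e.PE} this
gives $\|E\|\le C\delta_1\|E\|$, so $E=0$ if $\delta_1$ is small.

\emph{Regularity.} Keep $w$ fixed and consider
\[
v\longmapsto\mu\sum_lR_lG_l\big((a,\theta+\psi,0,0)+v\big)
\]
for real $\psi$, or for $|\im\psi|\le\delta_1$ in the analytic case.
This is a contraction of the ball of radius $\delta/2$ in $\Hc^m_s$.
Its fixed point $v_\psi$ has norm at most $C\kappa$ and is smooth,
respectively holomorphic, in $\psi$. For real $\psi$ it equals
$u(\cdot+\psi)$, so $u$ is smooth. In the analytic case
$\hat v_\psi(k)=e^{\ii k\cdot\psi}\hat u(k)$ on the whole strip, which
gives the decay.
\end{proof}

\subsection{Proof of Theorem \ref{t.crit} and Corollary \ref{c.BB}}

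Let $\varepsilon=|\mu|/\gamma$, and let $w$ vary in a bounded set
containing the values of $W$. Define $\tilde R_l(w)$ like $R_l(w)$, but
with the multiplier
\[
-\ii\lambda_l/\max\{|\lambda|^2,\gamma^2j^{-2d}\}.
\]
It preserves real functions. The map
$\lambda\mapsto\lambda/\max\{|\lambda|^2,\eta^2\}$ is bounded by
$\eta^{-1}$ and has Lipschitz constant $\eta^{-2}$. Also
$|\lambda(w)-\lambda(w')|\le|\mu||k||w-w'|$. Hence
\begin{align}
\|\mu\tilde R_l(w)f\|_{m',s'}&\le\varepsilon\|f\|_{m',s'+d},
\label{e.R1}\\
\|\mu(\tilde R_l(w)-\tilde R_l(w'))f\|_{m,s}&\le
C\varepsilon^2|w-w'|\,\|f\|_{m+1,s+2d}.\label{e.R2}
\end{align}
The ball $\mathcal B=\{\|u\|_{m+1,s+d}\le\delta_1\}$ is closed in
$\Hc^m_s$. For $u\in\mathcal B$ put
\[
\Psi(a,u)=\mu\sum_l\tilde R_l(W(a,u))G_l(U).
\]
The functions $G_l(U)$ are bounded in $\Hc^{m+1}_{s+2d}$, so
\eqref{e.R1} and \eqref{e.R2} give
\[
\|\Psi(a,u)\|_{m+1,s+d}\le C\varepsilon,\qquad
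\|\Psi(a,u)-\Psi(a',u')\|_{m,s}\le
C\varepsilon\big(|a-a'|+\|u-u'\|_{m,s}\big).
\]
For small $\varepsilon$ there is thus a unique fixed point
$u_a\in\mathcal B$. Its norm and its Lipschitz constant in $\Hc^m_s$
are at most $C\varepsilon$. Set $U_a=U^0_a+u_a$ and
$\omega(a)=1+\mu W(a,u_a)$. The $C^2$ bounds on $W$ give
$\|W(a,u_a)-Dc(a)\|_{\rm Lip}\le C\varepsilon$, which proves
\eqref{e.lip}.

Suppose that \eqref{e.joint} holds. Then $|\lambda|\ge\gamma j^{-d}$ on
all the modes of $P$, because $|\omega k|\ge1/2$ for $k\neq0$. So
$\tilde R_l=R_l$ and $\kappa\le\varepsilon$, and Lemma \ref{l.key}
applies. The map $U_a$ is an embedding since it is $C^1$ close to
$U_a^0$.\qed

\medskip\noindent\emph{Proof of Corollary \ref{c.BB}.} Apply the theorem
on a compact neighborhood of $\K$, with
$\gamma=\min\{1/2,\gamma_0/(2|\bn|)\}$. By \eqref{e.lip}, the equation
$\omega(a)^T(\bn+\epsilon)=\bn$ has the form
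\[
\nabla(\bn\cdot c)(a)=\nabla(\bn\cdot c)(a_*)+O(\mu),
\]
where the remainder is $O(\mu)$ in Lipschitz norm. By the contraction
principle it has a solution $a=a_*+O(\mu)$. For this $a$,
\[
(\bn+\epsilon)\cdot(\omega(a)k-\Omega_j)=
\bn\cdot k-(\bn+\epsilon)\cdot\Omega_j,
\]
so \eqref{e.BB} implies \eqref{e.joint}.\qed

\subsection{Proof of Theorem \ref{t.meas}}

Let $\xi_j=\Omega_j/|\Omega_j|$. By compactness of $\K\times\Xi$ there
are $j_0$, $b>0$ and finitely many triples $(B,\Gamma,\Sigma)$ with the
following properties. Each $B\subset\U$ is a closed ball, each $\Gamma$
is an open subset of the unit sphere, and each $\Sigma$ is a subspace
of dimension $\rho$. The sets $B\times\Gamma$ cover
$\K\times\{\xi_j:j\ge j_0\}$. Finally
\begin{equation}\label{e.tw}
|(Dc(a)-Dc(a'))\xi|\ge2b|a-a'|\quad\text{if }a,a'\in B,\
a-a'\in\Sigma,\ \xi\in\Gamma.
\end{equation}
Apply Theorem \ref{t.crit} on the union of the balls, with
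$\gamma=K|\mu|$, where $K$ is large and fixed and $\mu$ is small. Put
$g_j(a)=\omega(a)^{-1}\Omega_j$. If \eqref{e.joint} fails at $a$ for
the index $j$, then $a$ belongs to
\[
\mathcal R_j=\{a:\dist(g_j(a),\Z^r)<2\gamma j^{-d}\}.
\]

Let $j\ge j_0$, take a triple with $\xi_j\in\Gamma$, and consider a
slice of $B$ parallel to $\Sigma$. We have
\[
g_j(a)-g_j(a')=-\omega(a)^{-1}\big(\omega(a)-\omega(a')\big)
\omega(a')^{-1}\Omega_j.
\]
By \eqref{e.lip} and \eqref{e.tw}, on the slice
\[
b|\mu||\Omega_j||a-a'|\le|g_j(a)-g_j(a')|\le C|\mu||\Omega_j||a-a'|.
\]
So the part of the slice where $|g_j-k|<2\gamma j^{-d}$ has diameter at
most $CKj^{-d}/|\Omega_j|$. For $\gamma\le1/8$, the parts belonging to
different $k$ are at distance at least $1/(C|\mu||\Omega_j|)$ from each
other. Hence at most $C(1+|\mu||\Omega_j|)^\rho$ of them are nonempty.
Fubini's theorem and (N) give
\[
\operatorname{meas}(\mathcal R_j\cap\K)\le
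CK^\rho j^{-d\rho}\big(|\Omega_j|^{-1}+|\mu|\big)^\rho\le
CK^\rho j^{-d\rho},\qquad j\ge j_0.
\]
This bound is summable and independent of $\mu$. For each fixed $j$ the
set $\mathcal R_j$ is empty when $\mu$ is small, because
$g_j\to\Omega_j\notin\Z^r$ uniformly. Thus
$\operatorname{meas}(\K\cap\bigcup_j\mathcal R_j)\to0$ for every large
$K$. The same is true if $K=K(\mu)$ tends to infinity slowly enough,
and then $|\mu|/\gamma\to0$ in \eqref{e.lip}. Take for $\K_\mu$ the set
of $a\in\K$ satisfying \eqref{e.joint}.\qed

\subsection{Proof of Theorem \ref{t.all}}

We first construct tori for non-real actions. Consider the open set
\[
\G=\{a\in\C^r:\ \dist(a,\K)<\delta,\ \ \im\big(Dc(a)\xi\big)\ne0\ \
\forall\xi\in\Xi\}.
\]

\begin{lemma}\label{l.cx}
Let $\Cc\subset\G$ be compact. There is $\delta_2>0$ such that, for
small $\mu\ne0$ and all $a\in\Cc$, the system $E_1=\dots=E_r=0$ has a
unique solution $(u_a,w_a)$ with $Qu_a=0$ and
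$\|u_a\|_{m,s}\le\delta_2$. It is holomorphic in the interior of $\Cc$.
Moreover
\begin{equation}\label{e.small}
\|u_a\|_{m,s}\le\kappa_\mu,\qquad
\|\hat u_a(k)\|_{Z_s}\le\kappa_\mu e^{-\delta_1|k|},
\end{equation}
where $\kappa_\mu\to0$ as $\mu\to0$.
\end{lemma}

\begin{proof}
Let $b>0$ be the minimum of $|\im(Dc(a)\xi)|$ on $\Cc\times\Xi$. If
$\delta_2\le\delta_1$ and $\mu$ are small, then
$|W(a,u)-Dc(a)|\le b/4$ for $\|u\|_{m,s}\le\delta_2$. We consider only
matrices $w$ with $|w-Dc(a)|\le b/4$ for some $a\in\Cc$, and we
estimate $\lambda=\omega k-\Omega_j$. The other sign follows from
$k\mapsto-k$.

There are $j_0$ and $\eta\in(0,1/2)$ with the following property. If
$j\ge j_0$ and $|k-\Omega_j|\le\eta|\Omega_j|$, then $k/|k|$ is so
close to $\Xi$ that
\[
|\lambda|\ge|\im\lambda|=|\mu|\,|\im(w)k|\ge b|\mu||k|/2.
\]
If instead $|k-\Omega_j|>\eta|\Omega_j|$, then
$|\lambda|\ge|k-\Omega_j|-C|\mu||k|\ge(|k|+|\Omega_j|)/C$. In both
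cases
\[
|\lambda|\ge|\mu|(|k|+|\Omega_j|)/C,\qquad j\ge j_0.
\]
For each fixed $j$, (N) gives $|\lambda|\ge(1+|k|)/C_j$ for small
$\mu$. The same bound holds on the nonconstant $(I,\phi)$ modes. Since
$j^d|\Omega_j|\to\infty$, we conclude that
\begin{equation}\label{e.div}
\kappa\to0\ \text{ as }\mu\to0,\qquad|\mu||k|\le C|\lambda|\ \text{ on
all modes of }P,
\end{equation}
uniformly in $w$. In the rest of the proof $\kappa$ denotes its
supremum over $w$.

The map $\lambda\mapsto\bar\lambda/|\lambda|^2$ sends $\lambda,\lambda'$
to points at distance $|\lambda-\lambda'|/(|\lambda||\lambda'|)$. So
\eqref{e.div} gives
\[
\|\mu(R_l(w)-R_l(w'))f\|_{m,s}\le C\kappa|w-w'|\,\|f\|_{m,s+d}.
\]
Therefore $\mu\sum_lR_l(W(a,u))G_l(U)$ has norm at most $C\kappa$ in
$\Hc^m_s$, and Lipschitz constant at most $C\kappa$ in $(a,u)$. It has
a unique fixed point $u_a$ in the ball of radius $\delta_2$, continuous
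in $a$. Existence, uniqueness and \eqref{e.small} now follow from Lemma
\ref{l.key} and the sentence containing \eqref{e.red}.

The operators $R_l(w)$ are not holomorphic in $w$, so holomorphy needs
an argument. Fix an interior point $a^1$ and let $w^1=w_{a^1}$. Apply
$R_l(w^1)$ to $E_l=0$ and sum over $l$. We find that $u_a$ solves
\[
u=\mu\sum_lR_l(w^1)\Big(G_l(U)-\big(W(a,u)-w^1\big)_l\cdot
\partial_\theta u\Big).
\]
By \eqref{e.div}, $\mu R_l(w^1)\partial_\theta$ is bounded on
$\Hc^m_s$, uniformly in $\mu$. So the right side is holomorphic in
$(a,u)$, and its derivative in $u$ at $(a^1,u_{a^1})$ has norm at most
$C(\kappa+\|u_{a^1}\|_{m,s})<1$. The implicit function theorem and the
continuity of $u_a$ show that $u_a$ is holomorphic near $a^1$.
\end{proof}

\noindent\emph{Extension to real actions.} Let $a_0\in\K$, and let
$v_1,v_2$ be an orthonormal basis of the corresponding plane $\Sigma$.
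For real $x$ and $v$,
\[
\im\big(Dc(x+\ii v)\xi\big)=D^2c(x)(\xi,v)+O(|v|^3).
\]
Hence $\G$ contains all points $x+\ii v$ in a neighborhood of $a_0$
with $0\neq v\in\Sigma$. Introduce global holomorphic coordinates
$(t,\zeta,y)\in\C\times\C\times(\Sigma^\perp\otimes\C)$ by
\[
a=a_0+tv_1+\ii(t^2+\zeta)v_2+y.
\]
If $y=0$ and $\zeta$ is real, then
$\im a=(\im t)v_1+(\re(t^2)+\zeta)v_2$. This vanishes only if $t$ is
real and $t^2=-\zeta$. So, for small $\eta>0$, the set $\G$ contains
\[
\{|t|=\eta,\ \zeta\in[0,\eta^2],\ y=0\}\cup
\{|t|\le\eta,\ \zeta=\eta^2,\ y=0\}.
\]
We can therefore choose, in the $(\zeta,y)$ space, a small convex open
neighborhood $O$ of $[0,\eta^2]\times\{0\}$ and an open neighborhood
$O'\subset O$ of $(\eta^2,0)$ such that
\[
(\{|t|=\eta\}\times O)\cup(\{|t|\le\eta\}\times O')
\]
lies in the interior of a compact set $\Cc\subset\G$. None of these
choices depends on $\mu$.

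Expand the solution $u_a$ of Lemma \ref{l.cx} in a Laurent series in
$t$ near $|t|=\eta$. The coefficients of the negative powers are
holomorphic on $O$ and vanish on $O'$, so they vanish on $O$. Thus
$u_a$ extends holomorphically to $\{|t|<\eta\}\times O$, which is a
neighborhood of $a_0$. By the maximum principle in $t$, the extension
still satisfies \eqref{e.small}. Set $w_a=W(a,u_a)$. Each coefficient
of $E_l$ in the basis of modes is then holomorphic in $a$ and vanishes
on $\{|t|<\eta\}\times O'$. It therefore vanishes identically, and so
does $Qu_a$.

\medskip\noindent\emph{End of the proof.} We have obtained a
holomorphic family of solutions on a small complex ball centered at
$a_0$ and independent of $\mu$. Cover $\K$ by finitely many such balls.
If two of them meet, their intersection is convex and contains a real
point, hence also a closed ball contained in $\G$. On this ball the two
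families agree for small $\mu$, by the uniqueness in Lemma \ref{l.cx}.
So they agree on the whole intersection. The same argument, applied to
$u_a$ and $\overline{u_{\bar a}}$, shows that $u_a$ is real for real
$a$.

By \eqref{e.small}, $u_a(\theta)$ is holomorphic in $(a,\theta)$ and
tends to zero uniformly on a fixed complex neighborhood of
$\K\times\T^r$. Cauchy's estimates give $C^1$ convergence on a smaller
real neighborhood. The map $(a,\theta)\mapsto U_a(\theta)$ is therefore
an embedding, and it pulls the symplectic form back to a form close to
the standard one. Finally $w_a\to Dc(a)$.\qed

\subsection{Proof of Theorem \ref{t.no}(a)}

Both examples are built from finite \emph{blocks} $b=1,2,\dots$ of
normal coordinates. Block $b$ occupies the indices $N_b<j\le N_{b+1}$,
with $N_1=0$. The blocks are grouped in consecutive, finite, nonempty
\emph{rounds} $n=1,2,\dots$, and $n$ always denotes the round of $b$;
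note that $b\ge n$. We fix a smooth function $\chi$ equal to $0$ on
$[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$.

It suffices to prove (a) for $r=1$. For larger $r$, add the
Hamiltonians $I_l+\mu I_l^2/2$, $l\ge2$.

\medskip\noindent\emph{The blocks.} Let $S\be_k=\be_{k+1}$ be the shift
on $\ell^2(\Z)$ and $\Delta=S+S^{-1}$. For $M=4^i$, let $\Pi_i$ be the
projection on the span of the $3M$ orthonormal vectors
\[
\be_{-M+1},\dots,\be_{M-1},v_0,\dots,v_M,\qquad
v_k=\cos\frac{\pi k}{2M}\,\be_{M+k}+\sin\frac{\pi k}{2M}\,\be_{k-2M}.
\]
Here $v_0=\be_M$ and $v_M=\be_{-M}$. So $S$ permutes this list
cyclically, up to the errors $Sv_k-v_{k+1}$, $0\le k<M$. These have
disjoint supports and norm at most $\pi/2M$. It follows that
$\|(1-\Pi_i)\Delta\Pi_i\|\le\pi4^{-i}$. Looking at supports, the range
of $\Pi_{i+1}$ contains the range of $\Pi_i$ and its image under
$\Delta$.

Given $N_b$, let $i_0\ge0$ be minimal with $4^{i_0}>N_b$. Put
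$\epsilon_b=e^{-b-n^2-N_b}$ and choose $i_1>i_0$ with
$2^{-i_1}\le2^{-b}\epsilon_b$. Block $b$ is the range of $\Pi_{i_1}$.
We split it into \emph{levels}: the range of $\Pi_{i_0}$, and the
ranges of $\Pi_i-\Pi_{i-1}$ for $i_0<i\le i_1$. Write
$\Pi_{i_1}\Delta\Pi_{i_1}=D_b+K_b$, where $D_b$ is the part that
preserves the levels. Then $\|D_b\|\le2$, and $K_b$ only couples levels
$i$ and $i+1$, with norm at most $\pi4^{-i}$.

As coordinates we use a real orthonormal basis of eigenvectors of
$D_b$, listed level by level. The indices of level $i$ satisfy
$4^{i-1}\le j\le4^{i+1}$. Hence
\begin{equation}\label{e.Kb}
\|K_b\|_{\ell^2_s\to\ell^2_{s+1}}\le C_s\quad\text{for all }b.
\end{equation}

\noindent\emph{The Hamiltonian.} Let $h_n=e^{-n}/100$ and
\[
A_n=\{\varpi\in[n/2,3n/2]:\dist(\varpi,\Z)\ge1/8\}.
\]
The blocks of round $n$ correspond to finitely many points $\nu_b\in
A_n$ such that the intervals $J_b=[\nu_b-h_n,\nu_b+h_n]$ cover $A_n$.
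Let $\zeta_b$ be the component of $p+\ii q$ in block $b$, and put
$T_b=\nu_b+h_nD_b+h_n\chi(n\mu)K_b$. Define
\[
H_\mu=I+\frac\mu2I^2+\sum_b\Big(\frac12\langle T_b\zeta_b,\bar\zeta_b\rangle
+\mu\epsilon_b\re\big(e^{-\ii n\phi}\langle\be_0,\zeta_b\rangle\big)\Big).
\]
This has the form \eqref{e.H}, the $\Omega_j$ being the eigenvalues of
$\nu_b+h_nD_b$. They are positive, tend to infinity, and are at
distance at least $1/10$ from $\Z$. Every $\mu$-derivative of
$h_n\chi(n\mu)/\mu$ tends to zero uniformly as $n\to\infty$. The vector
$\be_0$ lies in the first level, where $j\le16(N_b+1)$. By \eqref{e.Kb}
and the choice of $\epsilon_b$, the system is analytic and (A.2) holds
with $d=1$. Clearly $c(a)=a^2/2$.

\medskip\noindent\emph{There is no bounded solution.} Suppose that a
solution has $I(t)\in(1,2)$ and bounded $\ell^2_0$ norm for $t\ge0$.
Constants may now depend on $\mu$ and on the solution. For
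$n\ge1/|\mu|$,
\[
\dot\phi=1+\mu I,\qquad
\dot\zeta_b=\ii T_b\zeta_b+\ii\mu\epsilon_be^{\ii n\phi}\be_0,\qquad
T_b=\nu_b+h_n\Pi_{i_1}\Delta\Pi_{i_1}.
\]
Let $\beta\in C_c^\infty(0,1)$ be real with unit $L^2$ norm, and let
$\beta_R(t)=R^{-1/2}\beta(t/R)$. Let $f_{n,R}$ be the unitary Fourier
transform of $\beta_Re^{\ii n\phi}$. Then $\mathfrak
m_{n,R}=|f_{n,R}(\varpi)|^2d\varpi$ is a probability measure, and
\begin{equation}\label{e.FT}
(\varpi-T_b)\widehat{\beta_R\zeta_b}=\mu\epsilon_bf_{n,R}\,\be_0
-\ii\,\widehat{\beta_R'\zeta_b}.
\end{equation}
For $\varpi\in J_b$ write $\varpi=\nu_b+2h_n\cos\alpha$, and put
$M=4^{i_1}$. The vector $v=\sum_ke^{\ii k\alpha}(1-|k|/M)_+\be_k$ and
its image under $\Delta$ lie in the block. Each of the $2M+1$ possibly
nonzero entries of $(\Delta-2\cos\alpha)v$ is at most $2/M$ in modulus.
So $\|(\varpi-T_b)v\|\le4M^{-1/2}\le4\cdot2^{-b}\epsilon_b$.

Pair \eqref{e.FT} with $v$ and take the $L^2$ norm over $J_b$. The last
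term contributes $O(1/R)$, so
$\limsup_{R\to\infty}\mathfrak m_{n,R}(J_b)\le C4^{-b}$. Summing over
the round,
\[
\limsup_{R\to\infty}\mathfrak m_{n,R}(A_n)\le C4^{-n}.
\]
Since $|\dot\phi-1|\le2|\mu|$, Chebyshev's inequality gives
\[
\limsup_{R\to\infty}\mathfrak m_{n,R}(|\varpi-n|>n/2)\le16\mu^2\le1/4.
\]
Outside these two sets $\cos2\pi\varpi\ge1/\sqrt2$. As
$\frac3{4\sqrt2}-\frac14>\frac14$, for all large $n$ we get
\begin{equation}\label{e.cos}
\liminf_{R\to\infty}\int\cos(2\pi\varpi)\,d\mathfrak m_{n,R}\ge\frac14.
\end{equation}
On the other hand, by Plancherel's theorem this integral equals
\[
\int\beta_R(t+2\pi)\beta_R(t)\cos\big(n\,\vartheta(t)\big)\,dt,\qquad
\vartheta(t)=\mu\int_t^{t+2\pi}I(t')\,dt'.
\]
We have $2\pi|\mu|\le|\vartheta|\le\pi/2$. So the sum of these
integrals over any range of consecutive $n$ is at most
$1/\sin(\pi|\mu|)$, uniformly in $R$. This contradicts
\eqref{e.cos}.\qed

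\subsection{Proof of Theorem \ref{t.no}(b)}

In this subsection $l$ runs from $1$ to $\rho$, $r=\rho+1$, and
$I'=(I_1,\dots,I_\rho)$.

\medskip\noindent\emph{The blocks.} Take an even function $\vartheta\in
C_c^\infty((-\frac23,\frac23)^\rho)$ whose integer translates sum to
$1$. Then $\vartheta=1$ on $[-\frac13,\frac13]^\rho$. For $M=4^i$ put
\[
\Gamma_i=\tfrac{2\pi}M\Z^\rho/2\pi\Z^\rho\subset\T^\rho,\qquad
\psi_i(y)=M^{-\rho}\sum_k\vartheta(k/M)e^{\ii k\cdot y}.
\]
Summing over residues modulo $M$ gives two facts. First, $\psi_i(0)=1$
and $\psi_i$ vanishes on the rest of $\Gamma_i$. Second,
$f=\sum_{x\in\Gamma_i}f(x)\psi_i(\cdot-x)$ for every trigonometric
polynomial $f$ of degree at most $M/3$ in each variable. By Poisson
summation, $|\psi_i(y)|\le C(1+M|y|)^{-\rho-2}$.

Given $N_b$, let $i_0\ge0$ be minimal with $4^{\rho i_0}>N_b$. For
$x\in\bigcup_i\Gamma_i$, let the \emph{level} $i(x)$ be the least
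$i\ge i_0$ with $x\in\Gamma_i$, and put $g_x(y)=\psi_{i(x)}(y-x)$. The
function $g_x$ equals $1$ at $x$ and vanishes at the other points of
level at most $i(x)$. So the $g_x$ are linearly independent.

If $i(x)=i$, then $(\cos y_l-\cos x_l)g_x(y)$ vanishes on $\Gamma_i$
and has degree at most $4^{i+1}/3$. Hence
\begin{equation}\label{e.eig}
(\cos y_l-\cos x_l)g_x(y)=\sum_{i(x')=i+1}K_l(x,x')g_{x'}(y),
\end{equation}
with $K_l(x,x')=(\cos x'_l-\cos x_l)g_x(x')$. All other entries of the
matrix $K_l$ are set to zero. By Schur's test, the part of $K_l$
between levels $i$ and $i+1$ has norm at most $C4^{-i}$.

Let $D_l=\operatorname{diag}(\cos x_l)$. By \eqref{e.eig}, the vector
$(g_x(y))_x$ is a joint eigenvector of the row-finite matrices
$D_l+K_l$ for every $y$. By linear independence these matrices commute.
Separating the commutators by the difference of levels, we see that the
matrices $D_l+tK_l$ commute for every $t$. They are triangular, so they
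still commute after restriction to the levels $i_0\le i\le i_1$. The
last level $i_1$ is chosen below.

To each point $x$ of these levels we attach a position $\zeta_x\in\C$
and its conjugate momentum $\eta_x\in\C$. After an orthogonal canonical
change of variables in $\R^4$, the angular momentum
$\re(\ii\bar\eta_x\zeta_x)$ is the difference of two harmonic
oscillators. List these oscillators level by level. Then $j$ is
comparable to $4^{\rho i}$ on level $i$. So $K_l$ and its transpose map
$\ell^2_s$ to $\ell^2_{s+1/\rho}$, with bounds independent of $b$ and
$i_1$.

\medskip\noindent\emph{The Hamiltonians.} Let
$h_n=4^{-n-\rho-\rho n}/(4n)$. The blocks of round $n$ correspond to
finitely many centers $\nu=\nu_b\in(-3n,3n)^\rho$ such that the cubes
$\nu+h_n(-\frac12,\frac12)^\rho$ cover $[-2n,2n]^\rho$. Moving the
centers slightly, we arrange that the numbers $\nu_1+h_n\cos x_1$ are
not integers, and that their quotients by $n$ never coincide for
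different blocks. In block $b$ put
\[
T_l=\nu_l+h_nD_l+\mu K_l,\qquad z_l=\frac{n\mu I_l-\nu_l}{h_n},\qquad
y_l=\arccos z_l .
\]
The matrices $T_l$ commute. Let $\beta\in C_c^\infty((-1,1)^\rho)$ be
equal to $1$ on $[-\frac12,\frac12]^\rho$. Define vectors $u_b$ and
$f_{l,b}$, depending smoothly on $(\mu,I')$, by
\[
(u_b)_x=n4^{\rho i_0}\chi(n\mu)\beta(z)
\Big(\frac{h_n}\mu\Big)^{i(x)-i_0}g_x(y),\qquad
\mu f_{l,b}=\ii(n\mu I_l-T_l)u_b.
\]
By \eqref{e.eig}, $f_{l,b}$ is supported on the last level. There it
equals $\ii\mu^{-1}h_n(z_l-\cos x_l)(u_b)_x$.

On the support of $\chi(n\mu)$ we have $|h_n/\mu|\le2nh_n$. Hence, for
$|\mu|\le1$, the derivatives of $f_{l,b}$ of order at most $n$ are
bounded in $\ell^2_n$ by
\[
C_b\,i_1^{\,n}\big(2nh_n\,4^{n+\rho+\rho n}\big)^{i_1}
=C_b\,i_1^{\,n}\,2^{-i_1},
\]
with $C_b$ independent of $i_1$. The three powers of $4$ account for
the derivatives of $g_x$, the number of points, and the weight $j^n$.
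Choose $i_1>i_0$ so that this bound is at most $2^{-b}e^{-n}$. Define
\begin{align*}
H^{(l)}_\mu&=I_l+\mu I_rI_l+\sum_b\re\big\langle\bar\eta_b,\
\ii T_l\zeta_b+\mu e^{\ii n\phi_r}f_{l,b}\big\rangle,\\
H^{(r)}_\mu&=I_r+\sum_bn\re\langle\bar\eta_b,\ii\zeta_b\rangle.
\end{align*}
These have the form \eqref{e.H}, and the estimates above give (A.2)
with $d=1/\rho$. The frequency vectors are $\pm(\nu+h_n\cos x,\,n)$. So
(N) holds, $|\Omega_j|\to\infty$, and $\xi_r\ne0$ on $\Xi$. Since
$c=(a_ra',0)$, the twist is $v\mapsto(\xi_rv'+v_r\xi',0)$. It has rank
$\rho$ and is injective on $\{v_r=0\}$.

The Hamiltonians do not depend on $\phi_1,\dots,\phi_\rho$, so $I'$ is
a parameter in their Poisson brackets. Apart from the terms $I_l$, they
are linear in the momenta $(I_r,\eta)$. Hence they commute if the
vector fields they induce on the positions $(\phi_r,\zeta)$ commute. In
the variables $\zeta'_b=\zeta_b-e^{\ii n\phi_r}u_b$ these fields are
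\[
(\dot\phi_r,\dot\zeta_b')=(\mu I_l,\ \ii T_l\zeta_b'),\qquad
(\dot\phi_r,\dot\zeta_b')=(1,\ \ii n\zeta'_b).
\]
They commute block by block, which proves (A.1).

\medskip\noindent\emph{There is no bounded solution.} Consider a
bounded solution of the equations of $H^{(1)}_\mu$. Along it $I'$ is
constant. Every round $n\ge1/|\mu|$ contains a block with
$z\in[-\frac12,\frac12]^\rho$. In such a block $\|u_b\|\ge n$, because
$\sum_{x\in\Gamma_{i_0}}g_x=1$. By the choice of the centers,
$T_1-n\mu I_1$ is invertible in all blocks but at most one.

The function $v=e^{-\ii n\phi_r}\zeta_b-u_b$ is bounded and satisfies
$\dot v=\ii(T_1-n\mu I_1)v$. If the matrix is invertible, the time
average of $v$ is therefore zero. Thus
$\sup_t\|\zeta_b(t)\|\ge\|u_b\|\ge n$ for arbitrarily large $n$, a
contradiction.\qed

\section{Applications}\label{s.app}

\subsection{Three dimensional tori for coupled beams}

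Let $\mathsf m>0$. The system of \cite[Section 4.2]{BB09} can be
written as
\[
\psi_{tt}+\psi_{xxxx}+\mathsf m\psi+|\psi|^2\psi=0,\qquad x\in\T,\quad
\psi\in\C.
\]
Its energy, momentum and angular momentum commute. As shown there,
their quadratic parts are simultaneously diagonal, with frequency
vectors $(\varpi_n,n,\pm1)$, where $n\in\Z$ and
$\varpi_n=\sqrt{n^4+\mathsf m}$.

Rescale $\psi$ by $\sqrt\mu$ and introduce action-angle variables for
the oscillators $(n,+)$, $n=1,2,3$. The matrix $A$ with columns
$(\varpi_n,n,1)$, $n=1,2,3$, is invertible by the strict convexity of
$\varpi_n$. Applying $A^{-1}$ to the three integrals gives a system
\eqref{e.H} with $d=2$ and normal frequencies $A^{-1}(\varpi_n,n,\pm1)$.

\begin{theorem}
For all $\mathsf m>0$ outside a countable set, and every compact
$\K\subset(0,\infty)^3$, the conclusion of Theorem \ref{t.meas} holds.
\end{theorem}

\begin{proof}
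We have $c=A^{-1}(f,0,0)$, where $f$ is a positive multiple of
$2(\sum b_l)^2-\sum b_l^2$ and $b_l=a_l/\varpi_l$. This quadratic form
is nondegenerate, so the twist has rank one.

The normal frequencies tend to infinity. So (N) can fail only if
$Ak=(\varpi_n,n,\pm1)$ for some $k\in\Z^3$ and some normal oscillator.
The analytic functions $\mathsf m\mapsto\varpi_n$, $n\ge0$, are
linearly independent, since their branch points are distinct. If the
relation held for all $\mathsf m$, we would get $k=e_{|n|}$, and then
$(n,\pm)$ would be one of the three excited oscillators. So each
relation excludes at most countably many masses.
\end{proof}

In \cite{BB09} the masses were restricted by a Diophantine condition,
which excluded a set of small positive measure. The wave equation
treated there has $d=\rho=1$, which is exactly the threshold, and
Theorem \ref{t.meas} does not apply to it.

\subsection{Two commuting Hamiltonians of Schr\"odinger type}

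We check the hypotheses of Theorem \ref{t.all} for a pair of PDEs. Let
$\alpha$ be irrational and $\psi_n=(p_n+\ii q_n)/\sqrt2$, $n\in\Z$.
Consider
\begin{align*}
K^{(1)}&=\sum_n(n^2+\alpha)|\psi_n|^2+\mu\sum_{n_1+n_2=n_3+n_4}
\psi_{n_1}\psi_{n_2}\bar\psi_{n_3}\bar\psi_{n_4},\\
K^{(2)}&=\sum_nn^3|\psi_n|^2+\frac{3\mu}2\sum_{n_1+n_2=n_3+n_4}
(n_1+n_2)\psi_{n_1}\psi_{n_2}\bar\psi_{n_3}\bar\psi_{n_4}.
\end{align*}
These are the commuting Hamiltonians of the cubic Schr\"odinger and the
complex modified KdV equations. Excite the oscillators $n=1,2$, and let
$A$ have columns $(1+\alpha,1)$ and $(4+\alpha,8)$. Then
$A^{-1}(K^{(1)},K^{(2)})$ is an analytic system \eqref{e.H} with $d=-1$
and $\sigma=0$. Its normal frequencies $A^{-1}(n^2+\alpha,n^3)$ grow
like $|n|^3$.

Suppose that $Ak=(n^2+\alpha,n^3)$ with $k\in\Z^2$. Since $\alpha$ is
irrational, $k_1+k_2=1$. Hence $n^2-1=3k_2$ and $n^3-1=7k_2$, which
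gives $(n-1)(n-2)(3n+2)=0$. So (N) holds.

The set $\Xi$ consists of the two unit vectors parallel to
$\xi=(4+\alpha,-1-\alpha)$. Averaging the quartic terms gives
\[
Ac(a)=\big(a_1^2+a_2^2+4a_1a_2,\ \ 3a_1^2+6a_2^2+18a_1a_2\big).
\]
The map $v\mapsto A\,D^2c(\xi,v)$ therefore has determinant
\[
\det\begin{pmatrix}4-2\alpha&14+2\alpha\\6-12\alpha&60+6\alpha
\end{pmatrix}=12(\alpha^2+5\alpha+13)>0.
\]
Theorem \ref{t.all} now gives the following.

\begin{theorem}
Consider any analytic pair satisfying (A.1), and (A.2) with some
$d\in(-3,0]$, that agrees with $(K^{(1)},K^{(2)})$ up to terms of order
$\mu^2$. For every compact $\K\subset(0,\infty)^2$ and all small $\mu$,
all the two dimensional tori with actions in $\K$ persist. They lie in
an analytic invariant symplectic manifold of dimension four.
\end{theorem}

For the pair $(K^{(1)},K^{(2)})$ itself, such a manifold is known from
finite gap theory \cite{GK14}. The argument above uses only two
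integrals and no Lax pair.

\end{document}
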